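\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\slk}{s_\lambda^{(k)}}
\newcommand{\uu}{{\bf u}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{Expansion of $k$-Schur functions in the affine nilCoxeter algebra: open cuts and a universal shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a positive tableau formula for the coefficient of an affine permutation in any $k$-Schur function with at most $r$ rows, provided that the permutation has an $r$-open cut. We also show that the expansions of all $k$-Schur functions indexed by shapes inside maximal rectangles occur within the expansions of one family, indexed by squares with a quarter removed. As a consequence, the Schubert times Schur problem reduces to square shapes.
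\end{abstract}

\section{Introduction and Prerequisites}

The $k$-Schur functions $\slk$ originate in work of Lapointe, Lascoux and Morse on Macdonald polynomials \cite{LLM}. Lam \cite{Lam0} showed that their structure constants, the $k$-Littlewood--Richardson coefficients, are the coefficients of $\slk$ in the standard basis of the affine nilCoxeter algebra. A positive rule for these numbers is a central open problem of the subject.

Berg, Bergeron, Thomas and Zabrocki \cite{BBTZ} found the expansion when $\lambda$ is a maximal rectangle, and asked how it extends to other shapes. Berg, Saliola and Serrano \cite{BSS} treated near rectangles. Morse and Schilling \cite{MS} used crystals to treat affine permutations which omit a generator. Ordinary Schubert structure constants form another special case. Spink and Tewari \cite{ST} and Lam \cite{Lam3} recently gave nonnegative formulas for these, and Hodges and Yin \cite{HY} proved that they lie in $\#\mathrm P$.

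This article does not solve the general problem, and it does not show that all $k$-Littlewood--Richardson coefficients lie in $\#\mathrm P$. We prove two partial results.

The first, Theorem \ref{thm:open}, is a positive rule for affine permutations with an \emph{open cut}. Such a permutation may involve every generator, and $\slk$ need not be a Schur function. For $\lambda$ inside a maximal rectangle, the rule is a form of Pawlowski's theorem on rank varieties \cite{P}; see also Knutson \cite{K}. What we add is the extension to unbounded affine permutations and to $k$-bounded shapes outside every maximal rectangle.

The second, Theorem \ref{thm:univ}, shows that one shape with two corners carries the whole expansion problem for shapes inside a maximal rectangle. Its proof is short. It rests on the positroid formula of Knutson, Lam and Speyer \cite{KLS} and on multiplicativity under direct sums, an idea that goes back to the disjoint product theorem of Bergeron and Sottile \cite{BS}.

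Section \ref{sec:defn} defines two operations on affine permutations, and Section \ref{sec:equiv} gives a second description of each. Section \ref{sec:proof} proves the two theorems. Section \ref{sec:app} applies the second one to Schubert polynomials.

\subsection{The affine symmetric group}

Put $n=k+1$. The group $W_n$ consists of the bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$, multiplied by composition. We record $w$ by its window $[w(1),\dots,w(n)]$. The generator $s_i$ exchanges $j$ and $j+1$ for all $j\equiv i \pmod n$. The length $\ell(w)$ counts the pairs $i<j$ with $1\le i\le n$ and $w(i)>w(j)$.

For $D\subsetneq\mathbb Z/n$, let $d_D$ be the product of the $s_i$ with $i\in D$, taken so that $s_{i+1}$ stands to the left of $s_i$ whenever both occur. These are the \emph{cyclically decreasing} elements. They satisfy $d_D(i)\ge i-1$. We write $\tau$ for the shift $i\mapsto i+1$.

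\subsection{The affine nilCoxeter algebra and $k$-Schur functions}

The affine nilCoxeter algebra has a basis $\{\uu(w):w\in W_n\}$. The product $\uu(v)\uu(w)$ is $\uu(vw)$ if lengths add, and is zero otherwise. By \cite{Lam0}, the assignment $h_i\mapsto\sum_{|D|=i}\uu(d_D)$ embeds $\mathbb Z[h_1,\dots,h_k]$ in this algebra. Under this embedding, write
\[
\slk=\sum_{w\in W_n}a_{w,\lambda}\,\uu(w).
\]
Let $w_\mu$ be the affine Grassmannian element indexed by $\mu$. The coefficient of $s_\nu^{(k)}$ in $\slk s_\mu^{(k)}$ is $a_{w_\nu w_\mu^{-1},\lambda}$ whenever $|\nu|=|\lambda|+|\mu|$.

The affine Stanley symmetric function $F_w$ is given in $r$ variables by
\[
F_w(x_1,\dots,x_r)=\sum x_1^{|D_1|}\cdots x_r^{|D_r|},
\]
summed over the factorizations $w=d_{D_r}\cdots d_{D_1}$ in which lengths add. For an ordinary permutation this is the usual Stanley symmetric function. We use the following known facts.

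\begin{enumerate}
\item[(F1)] We have $a_{w,\lambda}=\langle\slk,F_w\rangle$ for the Hall inner product \cite{Lam0}, and $a_{w,\lambda}\ge0$ \cite{Lam2}.
\item[(F2)] The difference $h_\lambda-\slk$ is a nonnegative combination of the $s_\mu^{(k)}$ with $\mu$ strictly dominating $\lambda$. If all hook lengths of $\lambda$ are at most $k$, then $\slk=s_\lambda$ \cite{LM}.
\item[(F3)] Put $\bar w(i)=1-w(1-i)$. The automorphism $\uu(w)\mapsto\uu(\bar w)$ sends $h_i$ to $e_i$ \cite{Lam0}.
\item[(F4)] For an ordinary permutation $z$ we have $F_z=\sum_\mu|E(z,\mu)|\,s_\mu$. Here $E(z,\mu)$ is the set of increasing tableaux of shape $\mu$ whose row reading word is a reduced word for $z^{-1}$ \cite{EG}.
\item[(F5)] Let $\lambda$ have at most $r$ parts, and let $m=\max(|\lambda|-k,0)$. Then $\slk=\sum_\mu|V(\lambda,\mu)|\,s_\mu$. Here $V(\lambda,\mu)$ is the set of vertical strong marked tableaux for the parameter $k+m$, of weight $(r^m)$, outer shape $\lambda+(m^r)$ and inner shape $\mu$ \cite{BMPS}.
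\end{enumerate}

\subsection{Positroid varieties}

Let $r+c=n$ and $R=(c^r)$. For $\lambda\subseteq R$, put $\lambda^\vee=(c-\lambda_r,\dots,c-\lambda_1)$, and let $\sigma_\lambda$ be the corresponding Schubert class of $\Gr(r,n)$. Call $w\in W_n$ \emph{$r$-bounded} if $-r\le w(i)-i\le c$ for all $i$. Let $B(r,n)$ be the set of maps $f=\tau^rw$ with $w$ $r$-bounded.

Represent a point of $\Gr(r,n)$ by an $r\times n$ matrix, and extend its columns $v_1,\dots,v_n$ periodically. Then
\begin{equation}\label{eq:f}
f(i)=\min\{j\ge i: v_i\in\mathrm{span}(v_{i+1},\dots,v_j)\}
\end{equation}
defines an element of $B(r,n)$. Let $\Pi_f^\circ$ be the set of points giving $f$, and let $\Pi_f$ be its closure. Let $t$ be the periodic map with window $[1+n,\dots,r+n,r+1,\dots,n]$.

\begin{thm}[Knutson, Lam and Speyer \cite{KLS}]\label{thm:KLS}
Let $f=\tau^rw\in B(r,n)$.
\begin{enumerate}
\item The variety $\Pi_f$ is irreducible of codimension $\ell(w)$. Its class is $\sum_{\lambda\subseteq R}\langle s_\lambda,F_w\rangle\,\sigma_\lambda$.
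\item We can write $f=xtz^{-1}$ with $x\le z$ in the $r$-Bruhat order on $S_n$, and with $z$ having no descent outside position $r$. Conversely, if $x\le z$ is any pair in the $r$-Bruhat order, then $xtz^{-1}\in B(r,n)$, and the Richardson variety of $[x,z]$ projects birationally onto $\Pi_{xtz^{-1}}$.
\end{enumerate}
\end{thm}

Combine this with (F1), (F2) and the projection formula. For $\lambda\subseteq R$ and $f=\tau^rw=xtz^{-1}$ as above, we obtain
\begin{equation}\label{eq:dictionary}
a_{w,\lambda}=\int_{\Pi_f}\sigma_{\lambda^\vee}
=[\mathfrak S_z]\ \mathfrak S_x\cdot s_{\lambda^\vee}(x_1,\dots,x_r).
\end{equation}
The last expression is a coefficient in the basis of Schubert polynomials. An integral is zero when the dimensions do not match.

\section{Two operations on affine permutations}\label{sec:defn}

\subsection{Def.\ 1: Unrolling at an open cut}

Let $r\ge1$, and let $w\in W_n$ satisfy $w(i)\ge i-r$ for all $i$. We impose no upper bound on $w(i)$. Put $f=\tau^rw$ and
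\[
C_p=\{i\in\mathbb Z: i\le p<f(i)\}.
\]
Since $f$ is a bijection with $f(i)\ge i$, the size of $C_p$ does not depend on $p$. Summing over $n$ consecutive values of $p$ gives $\sum_{i=1}^n(f(i)-i)=nr$. Hence $|C_p|=r$.

\begin{defn}
The integer $p$ is an \emph{$r$-open cut} of $w$ if $f$ is increasing on $C_p$. In that case the \emph{unrolling} $\widehat w\in S_{n+r}$ is the pattern formed by the values of $f$ on $C_p\cup\{p+1,\dots,p+n\}$.
\end{defn}

The $r$ smallest elements of this set form $C_p$. The $r$ largest values of $f$ on it are taken on $C_{p+n}=C_p+n$. Therefore
\begin{equation}\label{eq:increasing}
\widehat w(1)<\dots<\widehat w(r),\qquad
\widehat w^{-1}(n+1)<\dots<\widehat w^{-1}(n+r).
\end{equation}

\begin{eg}\label{eg:open}
Let $n=4$, $r=3$ and $w=s_2s_3s_1s_0=[-2,1,4,7]$. This element involves every generator and is not $3$-bounded. We have $f=[1,4,7,10]$ and $C_0=\{-4,-1,0\}$. On $C_0$ the map $f$ takes the values $2,3,6$, so $0$ is a $3$-open cut. The pattern of $(2,3,6,1,4,7,10)$ is $\widehat w=2351467$.
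\end{eg}

\subsection{Def.\ 2: Direct sums}

\begin{defn}
For $f\in B(r,n)$ and $g\in B(r',n')$, define $f\oplus g$ to be the map of period $n+n'$ with
\begin{align*}
(f\oplus g)(i)&=f(i)+n'\,\delta_{f(i)>n} &&(1\le i\le n),\\
(f\oplus g)(n+i)&=n+g(i)+n\,\delta_{g(i)>n'} &&(1\le i\le n').
\end{align*}
For $r$-bounded $v,w\in W_n$, put $v\boxplus w=\tau^{-2r}(\tau^rv\oplus\tau^rw)$.
\end{defn}

Proposition \ref{prop:sum} will show that $v\boxplus w$ is a $2r$-bounded element of $W_{2n}$.

For $\mu\subseteq R$, let $y_\mu\in S_n$ be the Grassmannian permutation with $y_\mu(i)=i+\mu_{r+1-i}$ for $i\le r$, and with its remaining values in increasing order. It is $r$-bounded, and $F_{y_\mu}=s_\mu$.

\begin{eg}\label{eg:sum}
Let $r=c=3$ and $v=s_0s_2s_4=[0,3,2,5,4,7]$. We have $y_{(3,2,1)}=[2,4,6,1,3,5]$, and
\[
v\boxplus y_{(3,2,1)}=[-3,0,-1,8,7,10,5,13,15,4,6,14].
\]
\end{eg}

\section{Equivalent descriptions}\label{sec:equiv}

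\subsection{Def.\ 1 and tilings of a rectangle}

We use pipe dreams made of two tiles. A \emph{crossing} joins top to bottom and left to right. An \emph{elbow} joins top to right and left to bottom. Rows are numbered $1,\dots,r$ from the top. A tiling is \emph{reduced} if no two pipes cross twice. Its \emph{weight} lists the number of crossings in each row.

Consider a rectangle with $r$ rows and $n$ columns. Number its entries $1,\dots,n+r$, going up the left side and then along the top. Number its exits $1,\dots,n+r$, going along the bottom and then up the right side. A tiling \emph{realizes} $z\in S_{n+r}$ if it joins each entry $i$ to the exit $z(i)$.

For the rest of this subsection, $w$ has an $r$-open cut $p$. Conjugation by $\tau$ does not change $F_w$, so we take $p=0$. Let $\mathcal T$ be the set of reduced tilings of the rectangle which realize $\widehat w$.

\begin{lemma}\label{lem:finite}
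The weight generating function of $\mathcal T$ is $F_{\widehat w}(x_1,\dots,x_r)$.
\end{lemma}

\begin{proof}
Sweep the entry boundary across the tiles, row by row and from left to right. An elbow preserves the numbering of the pipes along the boundary. A crossing in row $j$ and column $q$ applies $s_{q+r-j}$. Thus $\mathcal T$ corresponds to the length-additive factorizations $\widehat w=d_r\cdots d_1$ into decreasing words in which the letters of $d_j$ lie in $[r-j+1,\,n+r-j]$. We show that these bounds hold in every length-additive factorization into $r$ decreasing words.

Suppose the lower bound holds for $d_1,\dots,d_{j-1}$. These factors then fix $1,\dots,r-j+1$. The smallest letter $a$ of $d_j$ acts first. If $a\le r-j$, it creates the inversion $(a,a+1)$ of $\widehat w$, contrary to \eqref{eq:increasing}. The lower bound follows by induction on $j$.

Now suppose the upper bound holds for $d_{j+1},\dots,d_r$. These factors fix every integer larger than $n+r-j$. In $\widehat w^{-1}=d_1^{-1}\cdots d_r^{-1}$, the largest letter $a$ of $d_j$ is the first of its letters to act. If $a>n+r-j$, it creates the inversion $(a,a+1)$ of $\widehat w^{-1}$, again contrary to \eqref{eq:increasing}. The upper bound follows by descending induction.
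\end{proof}

\begin{lemma}\label{lem:recover}
The unrolling $\widehat w$ determines $w$.
\end{lemma}

\begin{proof}
Since $f$ is increasing on each $C_{mn}$, the elements of $C_{mn}$ are ordered in the same way by position and by value. Given $1\le i\le n$, put $e_0=\widehat w(r+i)$. If $e_m\le n$, then $f(i)=mn+e_m$. Otherwise $i$ is the $(e_m-n)$th element of $C_{(m+1)n}$, and we continue with $e_{m+1}=\widehat w(e_m-n)$. This process computes $f(i)$ from $\widehat w$.
\end{proof}

\begin{prop}\label{prop:unroll}
If $\alpha_1,\dots,\alpha_r\le k$, then $x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ has the same coefficient in $F_w$ and in $F_{\widehat w}$.
\end{prop}

\begin{proof}
For $S\subsetneq\mathbb Z/n$, let $m_S$ fix the integers with residue in $S$, and send every other integer to the next integer with residue outside $S$. This is the permutation of an infinite row of tiles with crossings in the columns $S$. We have $\tau d_D=m_{D+1}$, and so
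\[
\tau^rd_{D_r}\cdots d_{D_1}=m_{D_r+r}\cdots m_{D_1+1}.
\]
Two pipes form an inversion exactly when they cross an odd number of times. Hence the coefficient of $x^\alpha$ in $F_w$ counts the reduced $n$-periodic tilings of a strip with $r$ rows which have weight $\alpha$ per period, and which join the top of column $i$ to the bottom of column $f(i)$ for every $i$. By Lemma \ref{lem:finite}, it suffices to show that restriction to columns $1,\dots,n$ is a bijection onto the elements of $\mathcal T$ of weight $\alpha$.

Take such a periodic tiling. The pipes through the left side of the rectangle are those starting in $C_0$. No two of them form an inversion, so no two of them cross. They therefore meet the left side from bottom to top in the order of their starting points. Likewise, the pipes starting in $C_n$ meet the right side from bottom to top in the order of their endpoints. Thus the restriction realizes $\widehat w$. Restriction is injective by periodicity.

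Conversely, take $T\in\mathcal T$ of weight $\alpha$ and repeat it periodically. Each row contains an elbow because $\alpha_j<n$. The result therefore has a permutation $\tau^rw'$ with $w'\in W_n$. By \eqref{eq:increasing}, two pipes which pass through the same vertical side of a copy of $T$ do not cross in that copy. Pipes move only down and to the right, so two pipes which cross in one copy have no other copy in common. Hence the periodic tiling is reduced.

For the same reason, two pipes passing between columns $0$ and $1$ never cross. So $0$ is an $r$-open cut of $w'$. The argument for restrictions, applied to $w'$, shows that $T$ realizes $\widehat{w'}$. Thus $\widehat{w'}=\widehat w$, and Lemma \ref{lem:recover} gives $w'=w$.
\end{proof}

\subsection{Def.\ 2 and products of positroid varieties}

Let $\iota:\Gr(r,n)\times\Gr(r',n')\to\Gr(r+r',n+n')$ be the closed embedding $(K,K')\mapsto K\oplus K'$. Positroids are known to be closed under direct sums; see \cite{ARW}. We need the following form of this fact.

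\begin{prop}\label{prop:sum}
We have $f\oplus g\in B(r+r',n+n')$ and $\Pi_{f\oplus g}=\iota(\Pi_f\times\Pi_g)$.
\end{prop}

\begin{proof}
In a block diagonal matrix, a column lies in the span of a set of columns exactly when it lies in the span of those from its own block. By \eqref{eq:f}, every point of $\iota(\Pi_f^\circ\times\Pi_g^\circ)$ therefore has permutation $f\oplus g$. This proves the first claim and one inclusion.

Now take a point of $\Pi^\circ_{f\oplus g}$. By \eqref{eq:f}, its first $n$ columns have rank
\[
\#\{1\le i\le n:(f\oplus g)(i)>n\}=r.
\]
Its last $n'$ columns similarly have rank $r'$. The total rank is $r+r'$, so row operations make the matrix block diagonal. The two blocks then have permutations $f$ and $g$. Taking closures finishes the proof.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}

\begin{lemma}\label{lem:bounded}
Suppose $a_{w,\lambda}\ne0$. If $\lambda$ has at most $r$ parts, then $w(i)\ge i-r$ for all $i$. If $\lambda\subseteq R$, then $w$ is $r$-bounded.
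\end{lemma}

\begin{proof}
By (F1) and (F2), $\uu(w)$ occurs in $h_\lambda$. So $w$ is a product of at most $r$ cyclically decreasing elements, which gives the first claim.

If $\lambda\subseteq R$, then $\slk=s_\lambda$, and (F3) gives $a_{\bar w,\lambda'}=a_{w,\lambda}$. The conjugate $\lambda'$ has at most $c$ parts. Hence $\bar w(i)\ge i-c$ for all $i$, which says that $w(i)\le i+c$ for all $i$.
\end{proof}

The first claim shows that nothing is lost by the lower bound on $w$ assumed in Def.\ 1.

\begin{thm}\label{thm:open}
Let $\lambda$ be a $k$-bounded partition with at most $r$ parts, and let $w\in W_n$ have an $r$-open cut. Then
\[
a_{w,\lambda}=\sum_\mu|E(\widehat w,\mu)|\cdot|V(\lambda,\mu)|.
\]
\end{thm}

\begin{proof}
Invert the triangular system in (F2). This writes $\slk$ as a combination of the $h_\alpha$ with $\alpha$ a $k$-bounded partition dominating $\lambda$. Each such $\alpha$ has at most $r$ parts. Pairing with $h_\alpha$ extracts the coefficient of $x^\alpha$, so Proposition \ref{prop:unroll} gives
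\[
a_{w,\lambda}=\langle\slk,F_w\rangle=\langle\slk,F_{\widehat w}\rangle.
\]
Now expand both arguments in Schur functions, using (F4) and (F5).
\end{proof}

\begin{eg}
In Example \ref{eg:open} we have $F_{\widehat w}=s_{211}$. Since $s^{(3)}_{211}=s_{211}+s_{31}$, the theorem gives $a_{w,(2,1,1)}=1$. This agrees with the fact that $w=w_{(2,1,1)}$.
\end{eg}

We turn to arbitrary $w$, with $\lambda$ inside the maximal rectangle $R=(c^r)$. Let
\[
L=\big((2c)^r,c^r\big).
\]
This is the maximal rectangle $((2c)^{2r})$ for $W_{2n}$ with one quarter removed.

\begin{thm}\label{thm:univ}
For all $r$-bounded $v,w\in W_n$,
\[
a_{v\boxplus w,\,L}=\sum_{\lambda\subseteq R}a_{v,\lambda}\,a_{w,\lambda^\vee}.
\]
Consequently, for every $\lambda\subseteq R$,
\[
\slk=\sum_{v\ r\text{-bounded}}a_{v\boxplus y_{\lambda^\vee},\,L}\ \uu(v).
\]
\end{thm}

\begin{proof}
Put $f=\tau^rv$ and $g=\tau^rw$. The complement of $L$ in $((2c)^{2r})$ is $R$. By \eqref{eq:dictionary} and Proposition \ref{prop:sum},
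\[
a_{v\boxplus w,L}=\int_{\Pi_f\times\Pi_g}\iota^*\sigma_R.
\]
The tautological quotient bundle pulls back under $\iota$ to the direct sum of the two tautological quotient bundles. So $\iota^*$ is induced by the coproduct of symmetric functions.

The skew shape $R/\lambda$ is a rotation of $\lambda^\vee$, so the coproduct of $s_R$ is $\sum_{\lambda\subseteq R}s_{\lambda^\vee}\otimes s_\lambda$. Applying \eqref{eq:dictionary} to each factor gives the first identity.

For the second, note that $a_{y_\mu,\nu}=\langle s_\nu,s_\mu\rangle=\delta_{\mu\nu}$ for $\mu,\nu\subseteq R$. Hence $a_{v\boxplus y_{\lambda^\vee},L}=a_{v,\lambda}$. By Lemma \ref{lem:bounded}, only $r$-bounded elements occur in $\slk$.
\end{proof}

\begin{eg}
In Example \ref{eg:sum} we have $F_v=h_1^3=s_3+2s_{21}+s_{111}$ and $(2,1)^\vee=(3,2,1)$. So the element $v\boxplus y_{(3,2,1)}$ has coefficient $2$ in $s^{(11)}_{(6,6,6,3,3,3)}$.
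\end{eg}

\section{An application}\label{sec:app}

Every coefficient in the expansion for a maximal rectangle is $0$ or $1$ \cite{BBTZ}. We finish by showing how much changes once a quarter is removed. Let $L_m=((2m)^m,m^m)$, regarded as a $(4m-1)$-bounded partition.

\begin{cor}
Let $r+c=n$ and $m=\max(r,c)$. Consider the numbers
\begin{enumerate}
\item $a_{v,\lambda}$, with $v\in W_n$ and $\lambda\subseteq R$;
\item $[\mathfrak S_z]\ \mathfrak S_x\cdot s_\nu(x_1,\dots,x_r)$, with $x,z\in S_n$ and $\nu\subseteq R$.
\end{enumerate}
Each of them equals a single coefficient $a_{w,L_m}$ with $w\in W_{4m}$. Each also equals a single coefficient
\[
[\mathfrak S_{z'}]\ \mathfrak S_{x'}\cdot s_{(m^m)}(x_1,\dots,x_{2m}),\qquad x',z'\in S_{4m}.
\]
The new indices can be computed in polynomial time. Computing $a_{w,L_m}$ from the window of $w$ is $\#\mathrm P$-complete under polynomial-time Turing reductions.
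\end{cor}

\begin{proof}
A number of the first kind vanishes unless $v$ is $r$-bounded. A number of the second kind vanishes unless $x\le z$ in the $r$-Bruhat order, which can be tested in polynomial time by \cite[Theorem A]{BS}. In the vanishing cases we take identity permutations as the new indices. In all other cases, \eqref{eq:dictionary} writes the number as $\int_{\Pi_f}\sigma_\nu$ for explicit $f\in B(r,n)$ and $\nu\subseteq R$.

If $r\ne c$, take the direct sum of $\Pi_f$ with the one-point variety $\Gr(m-r,2m-n)$. By Proposition \ref{prop:sum}, the result is a positroid variety in $\Gr(m,2m)$. The tautological bundles change only by trivial summands, so the integral of $\sigma_\nu$ is unchanged. We may therefore assume $r=c=m$.

Theorem \ref{thm:univ} now supplies $w$. Put $h=\tau^{2m}w$. Let $z'$ list the $i\in\{1,\dots,4m\}$ with $h(i)>4m$ in increasing order, followed by the other indices in increasing order. Let $x'(j)$ be the residue of $h(z'(j))$ in $\{1,\dots,4m\}$. These form the pair of Theorem \ref{thm:KLS}(2), so \eqref{eq:dictionary} gives the second equality.

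This construction of $x'$ and $z'$ applies to every $2m$-bounded $w$, and $a_{w,L_m}=0$ for all other $w$. Type $A$ Schubert structure constants, with permutations in one-line notation, lie in $\#\mathrm P$ by \cite[Theorem 1.1]{HY}. Hence so does $a_{w,L_m}$.

Finally, the numbers of the second kind include the Littlewood--Richardson coefficients. With unary input these are $\#\mathrm P$-hard under Turing reductions, by a theorem of Liu and Meng and of Panova; see \cite[Section 1.1]{HY}.
\end{proof}

\begin{eg}
Example \ref{eg:sum} gives
\[
x'=[2,1,4,7,9,8,3,6,5,11,10,12],\qquad z'=[4,5,6,8,9,12,1,2,3,7,10,11].
\]
The coefficient of $\mathfrak S_{z'}$ in $\mathfrak S_{x'}\cdot s_{333}(x_1,\dots,x_6)$ is $2$.
\end{eg}

\end{document}
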